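\documentclass[a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\def\DD{{\mathbb D}}
\def\TT{{\mathbb T}}
\def\dist{\mathop{\rm dist}\nolimits}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newcommand{\boite}{\mbox{}\hfill\rule{2mm}{2mm}\medskip}

\title{Constrained approximation in model spaces\\
and Jones's interpolation theorem for $p\leq 1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the approximation of a function in a model space $K_\theta$ by
members of the same space whose modulus obeys a prescribed bound. For
$0<p\leq1$, we prove that the least error in $L^p$ is comparable to the error
of plain truncation if, and only if, the inner function $\theta$ is
one-component. This decides when the couple $(K^p_\theta,K^\infty_\theta)$ is
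$K$-closed, in the range left out by the theorem of Kislyakov and Zlotnikov.
When $\theta$ is not one-component, the real and complex interpolation spaces
between $K^1_\theta$ and $K^q_\theta$ are strictly smaller than the expected
model spaces. We also show that $K$-closedness holds for every inner function,
with an absolute constant, if $L^1$ is replaced by weak $L^1$.
\end{abstract}

\noindent{\bf Key-words:} Hardy spaces, model spaces, constrained
approximation, $K$-closed couples, one-component inner functions.

\section{Introduction}
\label{intro}

The cheapest way to bring a function $f\in L^p$ below a level $\lambda$ is to
truncate its modulus. On the unit circle this operation destroys analyticity,
but a theorem of Jones \cite{Jones} repairs the damage at bounded cost. If $f$
lies in the Hardy space $H^p$ with $0<p<\infty$, there is $g\in H^\infty$ such
that
\begin{equation}
\label{trunc}
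\|g\|_\infty\leq C\lambda\qquad\mbox{and}\qquad
\|f-g\|_p\leq C\,\|f\chi_{\{|f|>\lambda\}}\|_p\,,
\end{equation}
where $C$ depends only on $p$; see \cite{Pisier,Bourgain,Kis} for this
formulation. One says that the couple $(H^p,H^\infty)$ is \emph{$K$-closed} in
$(L^p,L^\infty)$. It follows that Hardy spaces interpolate by the real method
exactly as Lebesgue spaces do.

Now let $\theta$ be a nonconstant inner function. For $1\leq p\leq\infty$, the
associated \emph{model space} is $K^p_\theta=H^p\cap\theta\overline{H^p_0}$.
For $0<p<1$, we let $K^p_\theta$ be the closure of $K^1_\theta$ in $L^p$. The
problem we deal with is to find the inner functions with the following
property.

\begin{description}
\item[$T_p$:] There is a constant $C$ such that, to each $f\in K^p_\theta$ and
each $\lambda>0$, there is $g\in K^\infty_\theta$ satisfying (\ref{trunc}).
\end{description}

For $1<p<\infty$, Kislyakov and Zlotnikov proved that $T_p$ always holds
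\cite{KZ1}. They later derived this from an abstract result on intersections of
two Hardy-type spaces \cite{KZ2}, which also contains the two-variable theorem
of Kislyakov and Xu \cite{KX} in that range. The restriction $p>1$ in
\cite{KZ2} comes from a duality argument. It can be lifted for the Hardy spaces
of the disk and of the bidisk \cite{KX}. For model spaces it was not known, to
our knowledge, which $\theta$ satisfy $T_p$ when $p\leq1$, nor for which
$\theta$ the spaces $K^p_\theta$ form an interpolation scale down to $p=1$.

The answer involves a class introduced by Cohn \cite{Cohn}. An inner function
is \emph{one-component} if the set $\{z\in\DD:\,|\theta(z)|<\sigma\}$ is
connected for some $\sigma\in(0,1)$. Finite Blaschke products and
$\exp\frac{z+1}{z-1}$ are examples, whereas thin Blaschke products are not
\cite{CM}. We shall prove that, \emph{for each $p\in(0,1]$, property $T_p$
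holds if, and only if, $\theta$ is one-component}. The same condition is
necessary and sufficient for the identity
\begin{equation}
\label{scale}
(K^1_\theta,K^q_\theta)_{\eta,s}=K^s_\theta\,,\qquad 1<s<q\leq\infty,\qquad
\frac1s=1-\eta+\frac{\eta}{q}\,,
\end{equation}
for any one choice of the exponents. The failure at $p=1$ is as slight as a
logarithm, for we also prove that \emph{the analog of $T_1$ in weak $L^1$ holds
for every $\theta$, with an absolute constant}.

The obstruction is already visible when $\theta$ is a Blaschke factor with zero
$a$. Then $K^p_\theta$ is spanned by $1/(1-\bar az)$. The $L^s$ norm of this
function is comparable to $(1-|a|)^{1/s-1}$ for $s>1$, but its $L^1$ norm grows
like $|\log(1-|a|)|$. So (\ref{scale}) cannot hold uniformly in $a$. We will
locate such a logarithm in every model space whose inner function is not
one-component.

One-component functions have long been known to behave well with respect to
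the exponent. Aleksandrov characterized them as those for which the Carleson
measures of $K^p_\theta$ do not depend on $p$ \cite{Alek}, and they are central
to the bounded symbol problem for truncated Toeplitz operators \cite{BBK,Ma}.
The result closest to our sufficiency statement is due to Bessonov \cite{Bes}.
For one-component $\theta$, he identifies $K^1_\theta\cap H^1_0$ with the
atomic Hardy space of a Clark measure, which brings (\ref{scale}) with
$q<\infty$ within reach of the theory of Coifman and Weiss \cite{CW}. We do not
use Clark measures. Our constructions rely on outer cut-off functions in the
manner of \cite{Bourgain,Kis,KZ2}. We apply both a cut-off and its conjugate,
and then correct the discrepancy by solving a weighted Toeplitz equation on
each arc of a covering.

The paper is arranged as follows. Section \ref{prelim} fixes notation and
collects the classical facts we need. Section \ref{general} treats an arbitrary
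inner function: it reduces truncation to a splitting problem and settles the
case of weak $L^1$. In Section \ref{onecomp} we solve the splitting problem in
$L^p$ for one-component functions. Section \ref{converse} contains the converse
and the resulting characterization.

\section{Notation and preliminaries}
\label{prelim}

Let $\DD$ be the unit disk and $\TT$ the unit circle, with normalized Lebesgue
measure $m$. Integrals are over $\TT$ with respect to $m$ unless stated
otherwise. We put $\langle f,g\rangle=\int f\bar g$ and
$\|f\|_{1,\infty}=\sup_{t>0}t\,m\{|f|>t\}$, and we write $s'$ for the exponent
conjugate to $s$. For $\zeta\in\TT$ and $0<r\leq3$, the arc
\[
I(\zeta,r)=\{\xi\in\TT:\,|\xi-\zeta|<r\}
\]
has measure comparable to $r$. The Hardy--Littlewood maximal operator is
denoted by $M$. The letter $C$ stands for a constant that may change from line
to line.

We refer to \cite{Garnett} for Hardy spaces. We let $H^p_0=zH^p$, and we denote
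by $N^+$ the Smirnov class, so that $N^+\cap L^p=H^p$. The orthogonal
projections ${\bf P}_+$ and ${\bf P}_-$ of $L^2$ onto $H^2$ and
$\overline{H^2_0}$, as well as the conjugation operator $v\mapsto\widetilde v$,
are bounded on $L^s$ for $1<s<\infty$ and map $L^1$ into $L^{1,\infty}$. The
Poisson kernel at $a\in\DD$ is $P_a(\xi)=(1-|a|^2)/|\xi-a|^2$, and
$b_a(z)=(a-z)/(1-\bar az)$.

To a non-negative $v\in L^1$ we associate the outer function
$\Psi_v=\exp(-v-i\widetilde v)$, of modulus $e^{-v}$. Since
$\Psi_v(0)=\exp(-\|v\|_1)$, we have
\begin{equation}
\label{outer}
\|1-\Psi_v\|_2^2\leq2-2\Psi_v(0)\leq2\|v\|_1\,.
\end{equation}

Throughout, $\theta$ is a nonconstant inner function, and $f^\#=\theta\bar f$
on $\TT$. We set
\[
K^+_\theta=\{f\in N^+:\,f^\#\in zN^+\},\qquad
K^{1,\infty}_\theta=K^+_\theta\cap L^{1,\infty}.
\]
Then $K^p_\theta=K^+_\theta\cap L^p$ for $p\geq1$, and
$K^p_\theta\subset K^+_\theta$ for $p<1$. When $p<1$ the space
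$K^+_\theta\cap L^p$ is too large for our purposes: for $\theta=z$ it contains
$1/(1-z)$, while $K^\infty_\theta$ consists of constants.

Let $1<s<\infty$. The self-adjoint projection
${\bf P}_\theta={\bf P}_+-\theta{\bf P}_+\bar\theta$ maps $L^s$ onto
$K^s_\theta$, with a bound independent of $\theta$. The space $K^s_\theta$ is
orthogonal to $\overline{H^{s'}_0}+\theta H^{s'}$. The reproducing kernel
$k_a=(1-\overline{\theta(a)}\theta)/(1-\bar az)$ of $K^2_\theta$ satisfies
\begin{equation}
\label{kernel}
k_a(a)=\|k_a\|_2^2=\frac{1-|\theta(a)|^2}{1-|a|^2}\,,\qquad
k_a^\#(a)=a\,\theta'(a),
\end{equation}
because $k_a^\#=z(\theta-\theta(a))/(z-a)$. We need one result on one-component
functions, due to Aleksandrov \cite[thm 1.2]{Alek}: if $\theta$ is
one-component, there is $C_\theta$ such that
\begin{equation}
\label{alek}
\left|\frac{1-\overline{\theta(a)}\theta(z)}{1-\bar az}\right|\leq
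C_\theta\,\frac{1-|\theta(a)|^2}{1-|a|^2}\,,\qquad a,z\in\DD.
\end{equation}

Our notation for interpolation is that of \cite{BL}. In particular
$K(t,f)=\inf\{\|f_0\|_{X_0}+t\|f_1\|_{X_1}:\,f=f_0+f_1\}$, and
$(X_0,X_1)_{\eta,\infty}$ is normed by $\sup_{t>0}t^{-\eta}K(t,f)$. This space
contains all the real interpolation spaces $(X_0,X_1)_{\eta,s}$ and the complex
one $[X_0,X_1]_\eta$.

A couple of subspaces $(Y_0,Y_1)$ of $(X_0,X_1)$ is $K$-closed if every
decomposition $f=f_0+f_1$ of some $f\in Y_0+Y_1$, with $f_i\in X_i$, can be
replaced by one with terms in $Y_i$ and norms at most $C\|f_i\|_{X_i}$. If
$f=f_0+f_1$ and $\|f_1\|_\infty\leq\lambda$, then
\begin{equation}
\label{elem}
|f|\,\chi_{\{|f|>2\lambda\}}\leq2|f_0|\,.
\end{equation}
Hence $T_p$ implies that $(K^p_\theta,K^\infty_\theta)$ is $K$-closed in
$(L^p,L^\infty)$. The converse follows on taking
$f_1=f\chi_{\{|f|\leq\lambda\}}$. The same remarks apply to $L^{1,\infty}$.

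\section{Truncation for an arbitrary inner function}
\label{general}

We begin with the result that needs no assumption on $\theta$.

\begin{theorem}
\label{weak}
There is an absolute constant $C$ with the following property. For every
$f\in K^{1,\infty}_\theta$ and $\lambda>0$, there is $g\in K^\infty_\theta$
such that
\[
\|g\|_\infty\leq C\lambda\qquad\mbox{and}\qquad
\|f-g\|_{1,\infty}\leq C\,\|f\chi_{\{|f|>\lambda\}}\|_{1,\infty}\,.
\]
In other words, $(K^{1,\infty}_\theta,K^\infty_\theta)$ is $K$-closed in
$(L^{1,\infty},L^\infty)$, uniformly in $\theta$.
\end{theorem}

The proof uses one case of the theorem of Kislyakov and Zlotnikov. As we need
the constant to be independent of $\theta$, we include the argument, which
follows \cite{KZ2}.

\begin{proposition}
\label{KZ}
Property $T_{4/3}$ holds with an absolute constant.
\end{proposition}
{\sl Proof.}
Fix $h\in K^{4/3}_\theta$ and $\lambda>0$, and put
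$\varepsilon=\|h\chi_{\{|h|>\lambda\}}\|_{4/3}$. We may assume that
$\varepsilon>0$. For $e\in L^4$, let $\nu(e)$ be the norm of
$g\mapsto\langle g,e\rangle$ on $K^\infty_\theta$. We will find an absolute
constant $C_1$ such that
\begin{equation}
\label{dualest}
|\langle h,e\rangle|\leq C_1\bigl(\lambda\,\nu(e)+\varepsilon\bigr)
\qquad\mbox{whenever }\|e\|_4\leq1.
\end{equation}
By the Hahn--Banach theorem, this means that the distance in $L^{4/3}$ from $h$
to the convex set $\{g\in K^\infty_\theta:\,\|g\|_\infty\leq C_1\lambda\}$ is
at most $C_1\varepsilon$, which proves the proposition.

Replacing $e$ by ${\bf P}_\theta e$ changes neither side of (\ref{dualest}), so
we assume that $e\in K^4_\theta$ and $\|e\|_4\leq C$. The space
$K^\infty_\theta$ is the annihilator in $L^\infty$ of the functions
$\bar k+\theta l$, where $k$ and $l$ are polynomials and $k(0)=0$. Therefore
$\nu(e)$ is the infimum of $A=\|y\|_1$ over all $y=e+\bar k+\theta l$.

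Fix such a $y$. If $A=0$ then $\langle h,e\rangle=0$, so we suppose that $A>0$.
We have $\bar k={\bf P}_-y$ and $l={\bf P}_+(\bar\theta y)$, hence
$F=|k|+|l|$ satisfies $m\{F>t\}\leq CA/t$. Let $\tau=A^{-1/3}$, let
$\Psi=\Psi_v$ with $v=\log^+(F/\tau)$, and put
\[
y_1=e+\overline{\Psi k}+\theta\Psi l\,.
\]
Since $|\Psi|F=\min(F,\tau)$, integration of the distribution function and
(\ref{outer}) give
\[
\|\Psi F\|_4^4\leq CA\tau^3=C,\qquad \|\Psi F\|_2^2\leq CA\tau,\qquad
\|1-\Psi\|_2^2\leq CA/\tau\,.
\]
In particular $\|y_1\|_4\leq C$. The set $E=\{F>\tau\}$ has measure at most
$CA^{4/3}$, so $\int_E|y_1|\leq CA$ by H\"older's inequality. Outside $E$ we
have $|y_1|\leq|y|+|1-\Psi|\,|\Psi F|$, and the Schwarz inequality now yields
$\|y_1\|_1\leq CA$. Finally $y_1-e$ is orthogonal to $h$, so that
\[
|\langle h,e\rangle|=|\langle h,y_1\rangle|
\leq\lambda\|y_1\|_1+\varepsilon\|y_1\|_4\leq C(\lambda A+\varepsilon).
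\]
Taking the infimum over $y$ gives (\ref{dualest}).
\boite

We need two more lemmas, both of which will serve again in Section
\ref{onecomp}. They are stated so as to cover two situations:
\begin{itemize}
\item[(W)] $Y=K^{1,\infty}_\theta$ and $[\phi]=\|\phi\|_{1,\infty}$;
\item[(S)] $Y=K^1_\theta$ and $[\phi]=\|\phi\|_p^p$, for a fixed $p\in(0,1]$.
\end{itemize}
In both cases we write $A(f,\lambda)=[f\chi_{\{|f|>\lambda\}}]$. The first
lemma shows that the approximant need not be bounded at the outset. It is a
variant of the Wolff-type argument for $K$-closed couples in \cite{KX}.

\begin{lemma}
\label{iter}
Assume there is $C_0$ such that, to each $f\in Y$, there is
$h\in K^{3/2}_\theta$ with
\begin{equation}
\label{onestep}
[f-h]\leq C_0A(f,1)\qquad\mbox{and}\qquad
\int_{\{|h|>C_0\}}|h|^{3/2}\leq C_0A(f,1).
\end{equation}
Then, to each $f\in Y$ and $\lambda>0$, there is $g\in K^\infty_\theta$ with
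$\|g\|_\infty\leq C\lambda$ and $[f-g]\leq CA(f,\lambda)$. The constant $C$
depends only on $C_0$.
\end{lemma}
{\sl Proof.}
Let $f$ and $h$ be as in (\ref{onestep}), and let $L\geq C_0$. Then
\[
\int_{\{|h|>L\}}|h|^{4/3}\leq C_0L^{-1/6}A(f,1).
\]
By Proposition \ref{KZ} we can write $h=g_0+f_1$, where
$g_0\in K^\infty_\theta$ has norm at most $CL$ and
$\|f_1\|_{4/3}^{4/3}\leq CC_0L^{-1/6}A(f,1)$. In both situations
$A(f_1,1/2)\leq3\|f_1\|_{4/3}^{4/3}$. We fix $L$ so large that
$A(f_1,1/2)\leq A(f,1)/2$.

By homogeneity, every $f\in Y$ can therefore be written, for any $\lambda>0$,
as $f=g_0+\phi_0+f_1$, where $g_0\in K^\infty_\theta$, $f_1\in Y$, and
\[
\|g_0\|_\infty\leq C\lambda,\qquad[\phi_0]\leq C_0A(f,\lambda),\qquad
A(f_1,\lambda/2)\leq A(f,\lambda)/2.
\]
We repeat this with $f_1$ and $\lambda/2$, and so on. We get
$f=\sum_{n<k}(g_n+\phi_n)+f_k$, with $\|g_n\|_\infty\leq C2^{-n}\lambda$ and
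$[\phi_n]\leq C_02^{-n}A(f,\lambda)$, while $f_k\to0$ in measure. Thus
$g=\sum g_n$ belongs to $K^\infty_\theta$, has norm at most $2C\lambda$, and
$f-g=\sum\phi_n$.

In case (S) we conclude by the subadditivity of $[\,\cdot\,]$. In case (W) we
use that
\[
m\Bigl\{\Bigl|\sum_n\phi_n\Bigr|>t\Bigr\}\leq
\sum_n m\Bigl\{|\phi_n|>\frac t3\Bigl(\frac23\Bigr)^n\Bigr\}
\leq\frac{12\,C_0A(f,\lambda)}{t}\,.
\]
\boite

A cut-off function in $H^\infty$ preserves only one of the two conditions that
define a model space, and its conjugate preserves the other. The second lemma
records what is needed to reconcile them.

\begin{lemma}
\label{cut}
Let $f\in K^+_\theta$, let $B\geq1$, and let $N\geq2$ be an integer. Put
\[
v=\log^+(|f|/B),\qquad\Psi=\Psi_v,\qquad\Phi=1-(1-\Psi)^N,\qquad
w=(\Phi-\overline\Phi)f.
\]
There is $C_2$, depending only on $B$ and $N$, such that
$|w|\leq C_2|1-\Psi|^N$. Suppose moreover that
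\begin{equation}
\label{split}
w=u+u',\qquad u\in H^{3/2},\qquad u'\in\theta\overline{H^{3/2}_0}\,.
\end{equation}
Then $h=\Phi f-u$ belongs to $K^{3/2}_\theta$, and
\begin{equation}
\label{hest}
f-h=(1-\Psi)^Nf+u,\qquad
\int_{\{|h|>C_2\}}|h|^{3/2}\leq3\,\|u\|_{3/2}^{3/2}\,.
\end{equation}
\end{lemma}
{\sl Proof.}
We have $|\Phi|\leq2^N|\Psi|$, hence $|\Phi f|\leq2^NB$. Where $|f|\leq2B$, we
use that $|w|\leq2|1-\Phi|\,|f|\leq4B|1-\Psi|^N$. Elsewhere $|1-\Psi|\geq1/2$
and $|w|\leq2^{N+1}B$. So the first assertion holds with $C_2=2^{2N+1}B$.

Being bounded, $\Phi f$ lies in $H^\infty$, and
$(\overline\Phi f)^\#=\Phi f^\#$ lies in $H^\infty_0$. Thus
$h=\Phi f-u=\overline\Phi f+u'$ belongs to both $H^{3/2}$ and
$\theta\overline{H^{3/2}_0}$. The identity in (\ref{hest}) is clear. The
inequality holds because $|h|\leq2|u|$ wherever $|h|>C_2$.
\boite

{\sl Proof of Theorem \ref{weak}.}
We check (\ref{onestep}) in case (W). Let $f\in K^{1,\infty}_\theta$ and
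$A=A(f,1)$, and apply Lemma \ref{cut} with $B=1$ and $N=2$. Since
\[
\|v\|_1=\int_1^\infty m\{|f|>t\}\,\frac{dt}{t}\leq A,
\]
we see from (\ref{outer}) that $\|1-\Psi\|_2^2\leq2A$. Hence $\|w\|_1\leq CA$
and $\|w\|_\infty\leq C$.

As $\overline{H^2_0}\subset\theta\overline{H^2_0}$, the functions
$u={\bf P}_+w$ and $u'={\bf P}_-w$ meet (\ref{split}). They satisfy
$\|u\|_{1,\infty}\leq CA$ and $\|u\|_{3/2}^{3/2}\leq CA$. Moreover
\[
|(1-\Psi)^2f|\leq|1-\Psi|^2+4|f|\chi_{\{|f|>1\}}\,,
\]
so that $\|(1-\Psi)^2f\|_{1,\infty}\leq CA$. Now (\ref{hest}) gives
(\ref{onestep}) with an absolute constant, and Lemma \ref{iter} applies.
\boite

{\bf Remark:} In this proof, ${\bf P}_+w$ is the only term that escapes an
estimate in $L^1$. Property $T_1$ thus depends on finding a better localized
solution to (\ref{split}).

\section{Truncation for one-component inner functions}
\label{onecomp}

\begin{theorem}
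\label{suff}
If $\theta$ is one-component, then $T_p$ holds for every $p\in(0,1]$.
\end{theorem}

In this section constants may depend on $\theta$ and $p$. We fix an integer $N$
with $Np>2$, so that $N\geq3$. The local scale of $\theta$ at $\zeta\in\TT$ is
measured by
\[
d(\zeta)=\dist\bigl(\zeta,\{z\in\DD:\,|\theta(z)|<1/2\}\bigr)\in[0,2].
\]
An arc $I(\zeta,r)$, with $0<r\leq3$, will be called \emph{large} if
$r\geq d(\zeta)$. For non-negative $\gamma\in L^1$, we let
$M_\theta\gamma(\zeta)$ be the supremum of the means of $\gamma$ over the large
arcs $I(\zeta,r)$.

The proof of Theorem \ref{suff} rests on four lemmas. The first three solve
(\ref{split}) when $w$ is spread over large arcs. The last one shows that
members of $K^1_\theta$ cannot be large on smaller scales only.

\begin{lemma}
\label{far}
Assume that $\theta$ is one-component and is not a finite Blaschke product.
There is $\kappa<1$ such that, whenever $I(\zeta,r)$ is large and
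$a=(1-r/3)\zeta$,
\begin{equation}
\label{nehari}
\dist_{L^\infty}(\theta,\,b_a^NH^\infty)\leq\kappa\,.
\end{equation}
\end{lemma}
{\sl Proof.}
As the arc is large, there is $z\in\DD$ with $|\theta(z)|<1/2$ and
$|z-\zeta|<2r$. Then $|1-\bar az|\leq7r/3\leq7(1-|a|^2)$, and (\ref{alek})
gives $1/2\leq7C_\theta(1-|\theta(a)|^2)$. Thus $|\theta(a)|\leq\rho$ for some
$\rho<1$ depending only on $\theta$.

Suppose that the distance in (\ref{nehari}) tends to $1$ along a sequence of
such points $a_n$. This distance is also the one from
$\theta_n=\theta\circ b_{a_n}$ to $z^NH^\infty$, which is a continuous function
of the first $N$ Taylor coefficients of $\theta_n$. Passing to a subsequence,
we may assume that $\theta_n\to\vartheta$ locally uniformly in $\DD$. Then
\[
\|\vartheta\|_\infty\leq1=\dist_{L^\infty}(\vartheta,z^NH^\infty).
\]
So $\vartheta$ has least norm among the functions with the same first $N$
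coefficients. By the Carath\'eodory--Fej\'er theorem, it is a finite Blaschke
product. It is not constant, since $|\vartheta(0)|\leq\rho$.

Let $\sigma<1$ be such that $\{|\theta|<\sigma\}$ is connected. Choose $R<1$ so
that $\vartheta$ has a zero in $\{|z|<R\}$ and $|\vartheta|>\sigma$ on
$\{|z|=R\}$. For large $n$, the connected set $\{|\theta_n|<\sigma\}$ meets
this disk and avoids its boundary, hence it is contained in the disk. It
follows that $|\theta|\geq\sigma$ near $\TT$. This makes $\theta$ a finite
Blaschke product, contrary to the hypothesis.
\boite

\begin{lemma}
\label{local}
Let $\theta$ be as in Lemma \ref{far}, let $I=I(\zeta,r)$ be a large arc, and
let $|w|\leq\chi_I$. There is $u\in H^2$ such that
$w-u\in\theta\overline{H^2_0}$ and
\begin{equation}
\label{decay}
\int|u(\xi)|^2\Bigl(1+\frac{|\xi-\zeta|}{r}\Bigr)^{2N}dm(\xi)\leq Cr\,.
\end{equation}
Consequently $\|u\|_p^p\leq Cr$, and for every $\psi\in L^2$,
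\begin{equation}
\label{test}
\int|u\psi|\leq Cr\,\inf_I\bigl(M|\psi|^2\bigr)^{1/2}.
\end{equation}
\end{lemma}
{\sl Proof.}
Put $a=(1-r/3)\zeta$, $Q=(1-\bar az)^N$, and
$\varphi=\theta\,\overline{b_a}^{\,N}$. By (\ref{nehari}) we have
$\|{\bf P}_-(\varphi x)\|_2\leq\kappa\|x\|_2$ for $x\in H^2$. Since $\varphi$
is unimodular,
\[
\|{\bf P}_+(\varphi x)\|_2^2\geq(1-\kappa^2)\|x\|_2^2\,,\qquad x\in H^2.
\]
The adjoint Toeplitz operator $x\mapsto{\bf P}_+(\overline\varphi x)$ is
therefore onto, with a right inverse of norm at most $(1-\kappa^2)^{-1/2}$. So
there is $x\in H^2$ such that
\[
{\bf P}_+\bigl(\overline\varphi\,(Qw-x)\bigr)=0,\qquad
\|x\|_2\leq(1-\kappa^2)^{-1/2}\|Qw\|_2\,.
\]
Let $u=x/Q\in H^2$. As $b_a^NQ=(a-z)^N$, and as $1/(a-z)$ lies in
$\overline{H^\infty}$ on $\TT$, we get
\[
w-u\in\frac{\varphi}{Q}\,\overline{H^2_0}
=\frac{\theta}{(a-z)^N}\,\overline{H^2_0}\subset\theta\overline{H^2_0}\,.
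\]
On $\TT$, the modulus of $Q(\xi)$ is comparable to $(r+|\xi-\zeta|)^N$. Thus
(\ref{decay}) follows from $\|Qu\|_2\leq C\|Qw\|_2$.

Let $\omega(\xi)=(1+|\xi-\zeta|/r)^{-N}$. Since $Np>2$, the integral of
$\omega^{2p/(2-p)}$ is at most $Cr$, and H\"older's inequality gives
$\|u\|_p^p\leq Cr$. Also $\int\omega^2|\psi|^2\leq Cr\inf_IM|\psi|^2$, so
(\ref{test}) follows from the Schwarz inequality.
\boite

\begin{lemma}
\label{global}
Let $\theta$ be as in Lemma \ref{far}, and let $\gamma\in L^1$ be non-negative.
If $w$ is measurable and $|w|\leq\min(1,M_\theta\gamma)^{N/2}$ a.e., then
(\ref{split}) has a solution with
\[
\|u\|_p^p+\|u\|_{3/2}^{3/2}\leq C\|\gamma\|_1\,.
\]
\end{lemma}
{\sl Proof.}
Fix an integer $j\geq0$. Each point of $\{M_\theta\gamma>4^{-j}\}$ is the
center of a large arc on which the mean of $\gamma$ exceeds $4^{-j}$. By
Vitali's covering lemma, there are countably many pairwise disjoint such arcs
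$I_{jk}=I(\zeta_{jk},r_{jk})$ for which the large arcs
$I^*_{jk}=I(\zeta_{jk},\min(5r_{jk},3))$ cover this set. We have
\begin{equation}
\label{vitali}
\sum_kr_{jk}\leq C4^j\|\gamma\|_1\,.
\end{equation}
Assign each point of $\bigcup_{j,k}I^*_{jk}$ to one arc containing it, with $j$
as small as possible. This writes $w$ as a sum of disjointly supported
functions $w_{jk}$ such that $|w_{jk}|\leq2^{-N(j-1)}\chi_{I^*_{jk}}$.

Lemma \ref{local} provides $u_{jk}\in H^2$ with
$w_{jk}-u_{jk}\in\theta\overline{H^2_0}$. By (\ref{vitali}), and since $Np>2$,
\[
\sum_{j,k}\|u_{jk}\|_p^p\leq C\sum_j2^{-Njp}4^j\|\gamma\|_1\leq C\|\gamma\|_1\,.
\]
Next, let $\|\psi\|_3\leq1$. For fixed $j$ the arcs $I_{jk}$ are disjoint, so
(\ref{test}), H\"older's inequality and the boundedness of $M$ on $L^{3/2}$
give
\[
\sum_k\int|u_{jk}\psi|\leq C2^{-Nj}\int_{\bigcup_kI_{jk}}
\bigl(M|\psi|^2\bigr)^{1/2}\leq C2^{-Nj}\bigl(4^j\|\gamma\|_1\bigr)^{2/3}.
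\]
Summing over $j$, we find that $\sum_{j,k}|u_{jk}|$ has norm at most
$C\|\gamma\|_1^{2/3}$ in $L^{3/2}$. Hence $u=\sum_{j,k}u_{jk}$ converges in
$H^{3/2}$ and obeys the stated bounds. As $\sum w_{jk}$ also converges in
$L^{3/2}$, we have $w-u\in\theta\overline{H^{3/2}_0}$.
\boite

\begin{lemma}
\label{small}
There is an absolute constant $B\geq1$ with the following property. Let
$f\in K^1_\theta$ and $\ell=\log^+|f|$. If $d(\zeta)>0$ and
$M_\theta\ell(\zeta)\leq1$, then $|f|\leq B$ a.e. on $I(\zeta,d(\zeta)/4)$.
\end{lemma}
{\sl Proof.}
Write $d=d(\zeta)$ and $\Delta=\{z:\,|z-\zeta|<d/2\}$. If $z\in\Delta$ and
$|z|>1$, then $z^*=1/\bar z$ lies in $\Delta\cap\DD$, where $|\theta|\geq1/2$.
For such $z$ we define
\[
f(z)=\overline{f^\#(z^*)}\big/\,\overline{\theta(z^*)}\,.
\]
The functions on the two sides of $\Delta\cap\TT$ converge to the same boundary
values in $L^1$. By Morera's theorem, $f$ is now holomorphic in $\Delta$.

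In $\DD$, both $\log^+|f|$ and $\log^+|f^\#|$ are majorized by the Poisson
integral of $\ell$. The Jacobian of $z^*\mapsto z$ is at most $16$ for
$z\in\Delta$. Denoting area measure by $dS$, we obtain
\[
\int_\Delta\log^+|f|\,dS\leq Cd^2+C\int\Bigl(\int_{\Delta\cap\DD}P_z(\xi)\,
dS(z)\Bigr)\ell(\xi)\,dm(\xi).
\]
The inner integral is at most $Cd^3/(d+|\xi-\zeta|)^2$. To see this, use
$P_z(\xi)\leq2/|z-\xi|$ when $|\xi-\zeta|\leq d$, and
$P_z(\xi)\leq4d/|\xi-\zeta|^2$ otherwise. Splitting $\TT$ dyadically around
$\zeta$, starting from the scale $d$, we get
\[
\int_\Delta\log^+|f|\,dS\leq Cd^2\bigl(1+M_\theta\ell(\zeta)\bigr)\leq Cd^2.
\]
The lemma follows from the subharmonicity of $\log^+|f|$ on the disks of radius
$d/4$ centered on $I(\zeta,d/4)$.
\boite

{\sl Proof of Theorem \ref{suff}.}
If $\theta$ is a finite Blaschke product, the model space has finite dimension,
and $\|f\|_\infty\leq C\|f\|_p$ on it. We take $g=f$ when
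$\|f\|_p^p\leq2\lambda^p$. Otherwise $\|f\|_p^p\leq2A(f,\lambda)$ and we take
$g=0$. From now on $\theta$ is not a finite Blaschke product.

We check (\ref{onestep}) in case (S). Let $f\in K^1_\theta$, $A=A(f,1)$ and
$\ell=\log^+|f|$, so that $\|\ell\|_1\leq A/p$. We apply Lemma \ref{cut} with
the constant $B$ of Lemma \ref{small}, noting that $v\leq\ell$. Put
\[
\gamma=\ell+\min(1,\widetilde v^{\,2}).
\]
The weak type inequality for $\widetilde v$ gives $\|\gamma\|_1\leq CA$.
\emph{We claim} that
\begin{equation}
\label{claim}
|1-\Psi(\zeta)|^2\leq C\min\bigl(1,M_\theta\gamma(\zeta)\bigr)
\qquad\mbox{for a.e. }\zeta\in\TT.
\end{equation}
We may assume that $M_\theta\gamma(\zeta)<1$, and we shall use that
$|1-\Psi|\leq v+\min(2,|\widetilde v|)$.

If $d(\zeta)=0$, then $\gamma(\zeta)\leq M_\theta\gamma(\zeta)$ at each
Lebesgue point of $\gamma$. There $v^2\leq\ell$, and (\ref{claim}) follows.

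If $d(\zeta)>0$, Lemma \ref{small} shows that $v=0$ a.e. on
$I(\zeta,d(\zeta)/4)$. Since $v\geq0$, the function $\widetilde v$ is
continuous and monotone on this arc, as one sees on differentiating the
cotangent kernel. Hence $|\widetilde v|\geq|\widetilde v(\zeta)|$ on one half
of the arc. Taking the mean of $\gamma$ over $I(\zeta,d(\zeta))$, we get
$\min(1,\widetilde v(\zeta)^2)\leq CM_\theta\gamma(\zeta)$. This proves the
claim.

By (\ref{claim}) and Lemma \ref{cut}, we have
$|w|\leq C\min(1,M_\theta\gamma)^{N/2}$. Lemma \ref{global} then yields a
solution to (\ref{split}) with $\|u\|_p^p+\|u\|_{3/2}^{3/2}\leq CA$. Moreover,
since $Np>2$, (\ref{outer}) gives
\[
\int|(1-\Psi)^Nf|^p\leq2^{Np}A+\int|1-\Psi|^{Np}\leq CA\,.
\]
Thus (\ref{onestep}) follows from (\ref{hest}). By Lemma \ref{iter}, we can
meet (\ref{trunc}) for every $f\in K^1_\theta$.

Finally, let $p<1$, $f\in K^p_\theta$ and $A=A(f,\lambda)$. If $A=0$, then
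$f\in K^\infty_\theta$ and we take $g=f$. If not, we pick $f_*\in K^1_\theta$
with $\|f-f_*\|_p^p\leq A$. By (\ref{elem}) we have $A(f_*,2\lambda)\leq4A$,
and the function $g$ associated with $f_*$ at level $2\lambda$ serves for $f$.
\boite

\section{The converse and the interpolation scale}
\label{converse}

We turn to necessity. It already follows from the weakest form of
(\ref{scale}).

\begin{theorem}
\label{nec}
Let $1<s<q\leq\infty$ and $1/s=1-\eta+\eta/q$. If
$K^s_\theta\subset(K^1_\theta,K^q_\theta)_{\eta,\infty}$, then $\theta$ is
one-component.
\end{theorem}

Together with Theorem \ref{suff}, this gives the characterization announced in
the introduction.

\begin{corollary}
\label{main}
For a nonconstant inner function $\theta$, the following are equivalent.
\begin{itemize}
\item[(i)] $\theta$ is one-component.
\item[(ii)] $(K^p_\theta,K^\infty_\theta)$ is $K$-closed in $(L^p,L^\infty)$
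for every $p\in(0,1]$.
\item[(iii)] $(K^p_\theta,K^\infty_\theta)$ is $K$-closed in $(L^p,L^\infty)$
for some $p\in(0,1]$.
\item[(iv)] Identity (\ref{scale}) holds for all $1<s<q\leq\infty$.
\item[(v)] Identity (\ref{scale}) holds for some $1<s<q\leq\infty$.
\end{itemize}
If they fail, then $(K^1_\theta,K^q_\theta)_{\eta,s}$ and
$[K^1_\theta,K^q_\theta]_\eta$ are proper subspaces of $K^s_\theta$, for all
exponents as in (\ref{scale}).
\end{corollary}

We shall test the inclusion in Theorem \ref{nec} against a linear functional
that detects the hyperbolic derivative
\[
D(a)=\frac{(1-|a|^2)\,|\theta'(a)|}{1-|\theta(a)|^2}\,,
\]
which is at most $1$ by the Schwarz--Pick lemma. Fix $a\in\DD$ with
$\theta(a)\neq0$, and set
\[
\alpha=\theta(a),\qquad\delta=1-|a|^2,\qquad\varepsilon=1-|\alpha|^2,\qquad
W=|1-\bar\alpha\theta|^2P_a\,,
\]
\[
J(f)=\int fW,\qquad f\in K^1_\theta\,.
\]

\begin{lemma}
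\label{flux}
With this notation, the following hold:
\begin{itemize}
\item[(a)] $\|W\|_t\leq16\,\varepsilon^{1/t}\delta^{-1/t'}$ for
$1\leq t\leq\infty$;
\item[(b)] $|J(f)|\leq17\,\|f\|_1\big/\bigl(\delta\log(1/\varepsilon)\bigr)$
for $f\in K^1_\theta$;
\item[(c)] $J({\bf P}_\theta W)\geq(1-D(a))^2\,\varepsilon/\delta$.
\end{itemize}
\end{lemma}
{\sl Proof.}
By the Poisson formula, $\|W\|_1=1-|\alpha|^2=\varepsilon$. Also
$P_a\leq4/\delta$, so $\|W\|_\infty\leq16/\delta$. These two bounds give (a).

Put $\beta=\bar\alpha\theta$, and let $f\in K^1_\theta$ and $n\geq1$. Both
$f\theta^n$ and $\overline f\theta^n=f^\#\theta^{n-1}$ lie in $H^1$, hence
\begin{equation}
\label{moments}
\int f\beta^nP_a=|\alpha|^{2n}f(a),\qquad
\int f\bar\beta^{\,n}P_a=|\alpha|^{2n-2}\,\alpha\,\overline{f^\#(a)}\,.
\end{equation}
Expanding $|1-\beta|^2=1+|\alpha|^2-\beta-\bar\beta$, we find that
\begin{equation}
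\label{Jpoint}
J(f)=f(a)-\alpha\,\overline{f^\#(a)}\,.
\end{equation}
Now let $\Lambda=-\log(1-\beta)=\sum_{n\geq1}\beta^n/n$. The series converges
uniformly, so (\ref{moments}) and (\ref{Jpoint}) yield
\[
\int f\,\bigl(\Lambda-|\alpha|^2\overline\Lambda\bigr)P_a
=J(f)\,\log(1/\varepsilon).
\]
We have $|{\rm Im}\,\Lambda|\leq\pi/2$ and $|\Lambda|\leq\log(2/\varepsilon)$.
Therefore
\[
\bigl|\Lambda-|\alpha|^2\overline\Lambda\bigr|
\leq\pi+\varepsilon\log(2/\varepsilon)\leq\pi+1,
\]
and (b) follows since $P_a\leq4/\delta$.

Lastly, (\ref{kernel}) and (\ref{Jpoint}) give
\[
|J(k_a)|\geq\varepsilon/\delta-|\theta'(a)|=(1-D(a))\,\varepsilon/\delta\,.
\]
As $W$ is real, $J(f)=\langle f,{\bf P}_\theta W\rangle$ on $K^2_\theta$. Thus
\[
J({\bf P}_\theta W)=\|{\bf P}_\theta W\|_2^2\geq|J(k_a)|^2/\|k_a\|_2^2\,,
\]
which is (c).
\boite

The next lemma is not new. The same retraction of the disk is used by Ma
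\cite{Ma}, and related criteria in terms of derivatives go back to \cite{Alek}.
We give the short proof.

\begin{lemma}
\label{lift}
Suppose there is $\rho\in(0,1)$ such that $D(a)\geq1/2$ whenever
$|\theta(a)|>\rho$. Then $\theta$ is one-component.
\end{lemma}
{\sl Proof.}
On the open set $\{|\theta|>\rho\}$, consider the flow of the holomorphic
vector field $-\theta/\theta'$. Along a trajectory we have
$\theta(z(t))=e^{-t}\theta(z(0))$, so for $t\geq0$,
\[
\frac{|\dot z(t)|}{1-|z(t)|^2}
=\frac{|\theta(z(t))|}{D(z(t))\,(1-|\theta(z(t))|^2)}
\leq\frac{2}{1-|\theta(z(0))|^2}\,.
\]
A trajectory therefore stays in a compact subset of $\DD$ during any bounded
time, and it exists as long as $e^{-t}|\theta(z(0))|>\rho$.

Let $\rho<\rho_1<1$. Move each point $z$ with $|\theta(z)|\geq\rho_1$ along the
flow for the time $\log(|\theta(z)|/\rho_1)$, and leave the other points fixed.
This defines a continuous map of $\DD$ onto $\{|\theta|\leq\rho_1\}$, so the
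latter set is connected. For $\sigma\in(\rho,1)$, the set $\{|\theta|<\sigma\}$
is an increasing union of such sets, hence it is connected too.
\boite

{\sl Proof of Theorem \ref{nec}.}
By the closed graph theorem, there is $c$ such that
$K(t,f)\leq c\,t^\eta\|f\|_s$ for all $f\in K^s_\theta$ and $t>0$, where
$K(t,f)$ refers to the couple $(K^1_\theta,K^q_\theta)$. By Lemma \ref{flux},
the norms of $J$ on $K^1_\theta$ and on $K^q_\theta$ are respectively at most
\[
M_0=\frac{17}{\delta\log(1/\varepsilon)}\qquad\mbox{and}\qquad
M_1=16\,\varepsilon^{1/q'}\delta^{-1/q}.
\]
Consequently
\[
|J(f)|\leq M_0\,K(M_1/M_0,f)\leq c\,M_0^{1-\eta}M_1^\eta\,\|f\|_s\,,
\qquad f\in K^s_\theta\,.
\]
We take $f={\bf P}_\theta W$, for which
$\|f\|_s\leq C_s\,\varepsilon^{1/s}\delta^{-1/s'}$ by Lemma \ref{flux}-(a).
Since $\eta/q'+1/s=1$ and $1-\eta+\eta/q+1/s'=1$, the right-hand side is at
most $17\,c\,C_s\,(\varepsilon/\delta)\,(\log(1/\varepsilon))^{\eta-1}$.
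Comparing with Lemma \ref{flux}-(c), we obtain
\begin{equation}
\label{quant}
\bigl(1-D(a)\bigr)^2\leq17\,c\,C_s
\left(\log\frac{1}{1-|\theta(a)|^2}\right)^{\eta-1}.
\end{equation}
As $\eta<1$, this forces $D(a)\geq1/2$ once $|\theta(a)|$ is close enough to
$1$, and Lemma \ref{lift} applies.
\boite

{\sl Proof of Corollary \ref{main}.}
Theorem \ref{suff} shows that (i) implies (ii), and Theorem \ref{nec} shows
that (v) implies (i). Obviously (ii) implies (iii) and (iv) implies (v).

Assume (iii), so that $T_p$ holds for some $p\leq1$. We first derive $T_1$ when
$p<1$. Given $f\in K^1_\theta$ and $\lambda>0$, let $g_n$ satisfy (\ref{trunc})
at level $2^n\lambda$, for $n\geq0$. Then $g_n\to f$ in $L^p$, and
\[
\|g_{n+1}-g_n\|_1\leq\|g_{n+1}-g_n\|_\infty^{1-p}\,\|g_{n+1}-g_n\|_p^p
\leq C(2^n\lambda)^{1-p}\int_{\{|f|>2^n\lambda\}}|f|^p.
\]
Summing over $n$ gives $\|f-g_0\|_1\leq C\int_{\{|f|>\lambda\}}|f|$, which is
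$T_1$.

By $T_1$, the $K$-functionals of $(K^1_\theta,K^\infty_\theta)$ and
$(L^1,L^\infty)$ are equivalent on $K^1_\theta$. Hence
$(K^1_\theta,K^\infty_\theta)_{1/s',s}=K^1_\theta\cap L^s=K^s_\theta$ for
$1<s<\infty$. This is (\ref{scale}) for $q=\infty$, and the case $q<\infty$
follows from the reiteration theorem \cite[thm 3.5.3]{BL}. Thus (iv) holds.

The two interpolation spaces in the last assertion are contained both in
$K^s_\theta$ and in $(K^1_\theta,K^q_\theta)_{\eta,\infty}$. By Theorem
\ref{nec}, neither can equal $K^s_\theta$ unless $\theta$ is one-component.
\boite

{\bf Remark:} The constant $C_s$ in (\ref{quant}) does not depend on $\theta$,
and $D$ vanishes at the critical points of $\theta$. So (\ref{scale}) can hold
uniformly over a family of finite Blaschke products only if their critical
values in $\DD$ stay in a fixed compact subset of $\DD$.

\medskip

For the complex method we have only proved the necessity of the one-component
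condition. We do not know whether $[K^1_\theta,K^\infty_\theta]_\eta$ coincides
with $K^{1/(1-\eta)}_\theta$ for every one-component $\theta$.

\end{document}
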